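# Global Stability of Optimal Growth with Many Consumers: A Lyapunov Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucas and Stokey (1984) showed that a one-good growth model with heterogeneous recursive preferences has a unique interior stationary point under increasing marginal impatience. They proved its global stability for two consumers and no capital. We prove global stability for any number of consumers, with or without capital, and at any degree of discounting. The proof uses an explicit Lyapunov function, which capitalizes each consumer's constant-equivalent consumption using her own rate of time preference and subtracts the capital stock. This function is non-decreasing along every efficient allocation provided only that future utility is a normal good. It therefore also applies under decreasing impatience, non-convex technologies and limited commitment. An explicit efficient cycle shows that normality cannot be dropped. A second monotone quantity gives global convergence in exchange economies with many goods and separable aggregators.

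## 1 Introduction

With constant discount rates, growth theory says little about the long-run distribution of wealth. If the rates differ, the most patient consumer eventually holds all the wealth (Ramsey, 1928; Becker, 1980). If they coincide, any distribution can persist. Lucas and Stokey (1984) obtained a determinate and non-degenerate distribution by using the recursive preferences of Koopmans (1960) and assuming that impatience rises with consumption.

This distribution is a prediction only if the economy approaches it. Lucas and Stokey proved that it does in a two-person exchange economy, where the state is one-dimensional. Benhabib, Jafarey and Nishimura (1988) established local stability with many consumers and production, and Epstein (1987a) obtained global results in continuous time. To our knowledge, global stability in the discrete-time model has remained open once there is a third consumer, or a second consumer together with capital. This paper proves it.

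Let $x_i$ be the constant level of consumption that consumer $i$ finds indifferent to her remaining stream. Let $\rho_i(s)$ be her rate of time preference along the constant stream $s$, and let $k$ be capital. Our tool is the *capitalization function*

$$L(k,x)=\sum_{i=1}^n\int_0^{x_i}\frac{ds}{\rho_i(s)}-k .$$

Theorem 1 shows that $L$ never falls along a Pareto optimal allocation. There are two reasons. Normality of future utility bounds the rate at which each consumer trades current consumption for her term in $L$. Efficiency implies that the economy cannot gain resources by standing still for one period and then resuming its plan.

Under increasing marginal impatience $L$ is concave, and the stationary point maximizes it among sustainable allocations. Theorem 2 shows that every Pareto optimum that gives each consumer something converges to this point. We do not require discount factors near one, concave aggregators or interior paths.

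We then consider two further economies. The first has unequal constant discount rates, participation constraints and an arbitrary continuous technology. The second is an exchange economy with many goods and separable aggregators, for which Theorem 3 proves global convergence by a different argument.

Section 2 sets out the model and Section 3 proves the Lyapunov property. Section 4 derives global stability. Section 5 treats the two further economies, Section 6 discusses earlier methods and the assumptions, and Section 7 concludes.

## 2 Environment

There are $n$ consumers, one consumption good and $m\ge1$ capital goods. Consumer $i$'s utility from date $t$ onward satisfies

$$z_{it}=W_i(c_{it},z_{i,t+1}),\qquad t=0,1,\dots,$$

where $W_i:[0,\bar c]\times Z_i\to Z_i$ and $Z_i$ is a compact interval. We write $W_{i,1}$ and $W_{i,2}$ for the partial derivatives.

**Assumption 1.** *Each $W_i$ is continuous, and there are constants $\beta<1$ and $\kappa>0$ such that (i) $W_{i,2}$ exists, is continuous and takes values in $(0,\beta]$; (ii) for $c>0$, $W_{i,1}$ exists, is continuous and is at least $\kappa$.*

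Part (i) makes the recursion a contraction. Each stream in $[0,\bar c]$ thus has a unique utility, which is continuous in the product topology and strictly increasing in each coordinate. Part (ii) permits infinite marginal utility at zero.

**Assumption 2.** *The marginal rate of substitution $M_i(c,z):=W_{i,2}(c,z)/W_{i,1}(c,z)$ is non-decreasing in $c>0$.*

This says that future utility is a normal good. It is implied by the normality condition in Lucas and Stokey's stability theorem.

Let $\zeta_i(x)$ be the utility of the constant stream $x$, so that $\zeta_i(x)=W_i(x,\zeta_i(x))$. The *constant equivalent* at date $t$ is $x_{it}:=\zeta_i^{-1}(z_{it})$. It obeys

$$x_{it}=w_i(c_{it},x_{i,t+1}),\qquad w_i(c,x'):=\zeta_i^{-1}\big(W_i(c,\zeta_i(x'))\big).$$

The function $w_i$ is continuous and strictly increasing in both arguments, and $w_i(x,x)=x$. The *rate of time preference* and its capitalization are

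$$\rho_i(x):=\frac{1}{W_{i,2}(x,\zeta_i(x))}-1,\qquad G_i(x):=\int_0^x\frac{ds}{\rho_i(s)} .$$

The function $\rho_i$ is continuous and at least $1/\beta-1$. *Increasing marginal impatience* means that each $\rho_i$ is strictly increasing. We assume this only where stated.

Capital lies in $K=[0,\bar k]^m$, where $\bar k\geq 0$, and $|k|$ denotes the sum of its coordinates. An allocation $(c_t,k_t)_{t\ge0}$ is *feasible* if, for all $t$ and $i$,

$$\sum_j c_{jt}+|k_{t+1}|+\Psi(k_t,k_{t+1})\le f(k_t),\qquad x_{it}\ge d_i(k_t). \tag{1}$$

Here $f$ is output including undepreciated capital, $\Psi$ is an adjustment cost, and $d_i$ is an outside option measured in constant consumption.

**Assumption 3.** *(i) $f:K\to[0,\bar c)$ is continuous; (ii) $\Psi:K^2\to\mathbb R_+$ is continuous, $\Psi(k,k)=0$, and $\Psi(k,k')=o(\|k'-k\|)$ as $k'\to k$; (iii) each $d_i:K\to\mathbb R_+$ is continuous and non-decreasing.*

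A feasible allocation is *efficient* if no feasible allocation with the same $k_0$ Pareto dominates it at date 0. When all $d_i=0$, this is ordinary Pareto optimality. The *state* at date $t$ is $(k_t,x_t)$. Assumptions 1–3 are maintained except in Section 5.2 and in the counterexample of Section 6.

**Example (Lucas–Stokey economy).** Let $m=1$, $\Psi=0$ and all $d_i=0$. In the *exchange* case, $\bar k=0$ and $f(0)>0$ is the endowment. In the *production* case, $\bar k>0$, $f$ is concave and continuously differentiable on $(0,\bar k]$, $f'>0$, and $f(\bar k)\le\bar k$. We allow $f'(0)=\infty$. The bounds $\bar k$ and $\bar c$ lose no generality when there is a maximum sustainable capital stock.

Two standard aggregators satisfy Assumptions 1–2 and increasing marginal impatience:

$$W(c,z)=\tfrac1a\log\big(1+u(c)+bz\big),\qquad W(c,z)=e^{-v(c)}(z-1). \tag{2}$$

Here $0<b<a$, $u\ge0$, $v>0$, and $u$ and $v$ are strictly concave with positive derivatives. The first comes from Koopmans, Diamond and Williamson (1964). The second belongs to the class of Epstein (1983) and is not jointly concave.

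## 3 Analytical Results

### 3.1 Properties of Preferences and Efficient Allocations

We need one fact about individual preferences and one about efficiency. The first says that, on each indifference curve, $c+G_i(x')$ is smallest at the constant stream.

**Lemma 3.1.** *If $x=w_i(c,x')$, then*

$$g_i(c,x'):=c+G_i(x')-x-G_i(x)\ \ge\ 0 .$$

*If $M_i$ is strictly increasing in $c$, equality holds only when $c=x=x'$.*

*Proof.* See Appendix A.1.

The second says that an efficient allocation delivers its date-$t$ utilities at least cost.

**Lemma 3.2.** *Fix an efficient allocation and a date $t$. Let $(k',x')$ be the initial state of any feasible allocation, and let $c'\in[0,\bar c]^n$ satisfy $w_i(c_i',x_i')\ge x_{it}$ for all $i$. Then*

$$\sum_i c_i'+|k'|+\Psi(k_t,k')\ \ge\ f(k_t).$$

*Proof.* See Appendix A.1.

Taking $(c',k',x')=(c_t,k_{t+1},x_{t+1})$ shows that the resource constraint binds. We can also take $(c',k',x')=(x_t,k_t,x_t)$, which postpones the whole remaining plan by one period. This gives

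$$\sigma(k_t,x_t)\ge0,\qquad\text{where }\ \sigma(k,x):=\sum_i x_i+|k|-f(k). \tag{3}$$

### 3.2 Analytical Results for Efficient Allocations

**The capitalization function.** Define

$$L(k,x):=\sum_iG_i(x_i)-|k|,\qquad S:=\{(k,x):\ \sigma(k,x)\le0,\ \ x_i\ge d_i(k)\text{ for all }i\}.$$

The compact set $S$ consists of the *sustainable* states, those at which the constant allocation $(c_t,k_t)=(x,k)$ is feasible. Given an allocation, let $L_t$ and $\sigma_t$ be the values of $L$ and $\sigma$ at $(k_t,x_t)$. Let $\Omega$ be the set of limit points of $(k_t,x_t)$.

We call the economy *strict* if each $M_i$ is strictly increasing in $c$ and, in addition, either $m=1$ or $\Psi(k,k')>0$ for $k'\neq k$.

**Main result.** The following theorem assumes neither concavity nor increasing marginal impatience.

**Theorem 1.** *Along any efficient allocation:*

1. *$L_{t+1}-L_t\ge\sigma_t\ge0$ for all $t$.*
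2. *$\Omega\subseteq S$. Moreover, $\sigma=0$ on $\Omega$ and $L$ is constant on $\Omega$.*
3. *If the economy is strict, then $c_t-x_t$, $x_{t+1}-x_t$ and $k_{t+1}-k_t$ tend to zero, and $\Omega$ is connected. In particular, every periodic efficient allocation is constant.*

**Proof of Theorem 1.** Since the resource constraint binds,

$$|k_{t+1}|-|k_t|=\sum_i(x_{it}-c_{it})-\sigma_t-\Psi(k_t,k_{t+1}). \tag{4}$$

Substituting into the definition of $L$ yields

$$L_{t+1}-L_t=\sum_i g_i(c_{it},x_{i,t+1})+\sigma_t+\Psi(k_t,k_{t+1}). \tag{5}$$

Every term on the right is non-negative, by Lemma 3.1, inequality (3) and Assumption 3. This proves part 1.

As $L$ is bounded, $L_t$ converges and each term on the right of (5) tends to zero. Part 2 follows from the continuity of $L$, $\sigma$ and $d_i$.

Now let the economy be strict. Each $g_i$ is continuous on a compact set and vanishes only where $c=x=x'$. Hence $c_t-x_t\to0$ and $x_{t+1}-x_t\to0$. If $m=1$, equation (4) gives $k_{t+1}-k_t\to0$. Otherwise this follows from $\Psi(k_t,k_{t+1})\to0$ and compactness. Finally, a bounded sequence in Euclidean space whose increments vanish has a connected limit set. ∎

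## 4 Refinements and Implications of Theorem 1

We first locate the limit points, then study the maximizers of $L$, and finally impose increasing marginal impatience.

### 4.1 Limit points solve the steady-state equations

**Proposition 4.1.** *Let $(k,x)$ be a limit point of an efficient allocation.*

1. *If $x_i>d_i(k)$ and $x_j>d_j(k)$, then $\rho_i(x_i)=\rho_j(x_j)$.*
2. *Suppose all outside options are zero. If $x_i>0$, $0<k_l<\bar k$ and $\partial f/\partial k_l$ exists at $k$, then it equals $1+\rho_i(x_i)$.*

*Proof.* See Appendix A.2.

In a strict economy $\Omega$ is connected. Every efficient allocation therefore converges whenever only finitely many points of $S$ with $\sigma=0$ satisfy these conditions.

### 4.2 Maximizers of the capitalization function

A state $p$ is *Lyapunov stable* if, for each neighborhood $N$ of $p$, every efficient allocation whose initial state is close enough to $p$ has all its states in $N$.

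**Proposition 4.2.** *The constant allocation at any maximizer of $L$ on $S$ is efficient. If the maximizer is unique, it is Lyapunov stable.*

*Proof.* See Appendix A.2.

### 4.3 Marginal impatience is increasing

For $I\subseteq\{1,\dots,n\}$, let $S_I$ be the set of sustainable states with $x_i=0$ for all $i\notin I$.

**Proposition 4.3.** *Suppose that marginal impatience is increasing, each $d_i$ is convex, and $f$ is concave (strictly so if $m\ge2$). Then $L$ has a unique maximizer $p^I$ on each non-empty $S_I$. Along any efficient allocation, $(k_t,x_t)$ and $(k_t,c_t)$ converge to $p^I$, where $I$ is the set of consumers with positive limiting consumption.*

*Proof.* See Appendix A.2.

Write $p^*$ for the maximizer on all of $S$. If all outside options are strictly positive, the proposition already gives global convergence to $p^*$. Without outside options, it remains to show that no consumer who has positive consumption at $p^*$ is driven to zero.

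**Application to the Lucas–Stokey economy.** The next theorem completes this step and answers the stability question.

**Theorem 2.** *Consider a Lucas–Stokey economy with any number of consumers that satisfies Assumptions 1–2 and increasing marginal impatience.*

1. *Along any Pareto optimum, $(k_t,c_t)\to p^A$, where $A$ is the set of consumers whose consumption is positive at some date. Thus, if nobody receives the zero stream, the limit is $p^*$, whatever the initial capital and the initial distribution of utility.*
2. *The point $p^*$ is Lyapunov stable. It is the only $(k,x)$ with $\sum_ix_i=f(k)-k$ for which some $r>0$ satisfies*

$$\begin{aligned}&\rho_i(x_i)\ge r\ \text{ for all } i,&&\text{with equality if }x_i>0,\\ &f'(k)\le1+r,&&\text{with equality if }k>0.\end{aligned} \tag{6}$$

*The second line of (6) is omitted in the exchange case.*

*Proof.* See Appendix A.3.

When $p^*$ is interior, (6) reduces to $\rho_1(x_1)=\dots=\rho_n(x_n)=f'(k)-1$. These are the equations of Lucas and Stokey's stationary point.

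## 5 Applications and Extensions

### 5.1 An Economy with Limited Commitment and Unequal Discounting

**Setup.** Let $m=1$ and $W_i(c,z)=u_i(c)+\beta_iz$, with distinct $\beta_i\in(0,1)$. Each $u_i$ is continuous and strictly concave on $[0,\bar c]$, with a positive derivative on $(0,\bar c]$. Outside options may rise with capital, as in Kehoe and Perri (2002). We impose only Assumption 3 on $f$, $\Psi$ and $d_i$, so the feasible set need not be convex.

**Verification of Assumptions 1–2.** Assumption 1 is immediate. The ratio $M_i=\beta_i/u_i'(c)$ is strictly increasing, so the economy is strict. The rates $\rho_i=1/\beta_i-1$ are constant.

**The capitalization function and the dynamics.** If everyone except $j$ is held to her outside option and $\sigma=0$, then $L$ equals

$$\Lambda_j(k):=\frac{f(k)-k}{\rho_j}-k+\sum_{i\ne j}\Big(\frac1{\rho_i}-\frac1{\rho_j}\Big)d_i(k).$$

**Proposition 5.1.** *Suppose no $\Lambda_j$ is constant on a non-degenerate interval. Then every efficient allocation converges, and in the limit at most one consumer receives more than her outside option. If $\beta_if(k_0)>k_0$ for all $i$, limiting aggregate consumption is positive.*

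*Proof.* See Appendix A.4.

The last condition is the average-productivity test for avoiding a poverty trap, known for a single consumer (Dechert and Nishimura, 1983; Kamihigashi and Roy, 2007).

### 5.2 An Exchange Economy with Many Goods

With several goods, relative prices move and Lemma 3.1 can no longer be summed across consumers. A different monotone quantity exists when the aggregator is separable.

**Setup.** There are $\ell$ perishable goods, with an endowment $\omega\in\mathbb R^\ell_{++}$ in each period. Utility is the bounded solution of

$$z_{it}=u_i(c_{it})+h_i(z_{i,t+1}).$$

The function $u_i:\mathbb R^\ell_+\to\mathbb R_+$ is continuous, strictly increasing and strictly concave, with $u_i(0)=0$. The function $h_i:\mathbb R_+\to\mathbb R_+$ is continuously differentiable and strictly concave, with $h_i(0)=0$, $0<h_i'\le\beta<1$ and $h_i'(\infty)=0$. Strict concavity of $h_i$ is increasing marginal impatience.

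Both aggregators in (2) take this form after a change of utility scale and origin. The change is $z\mapsto e^{az}-1$ for the first and $z\mapsto-\log(-z)$ for the second.

**The dynamics.** For $q>0$, let $\xi_i(q)$ solve $h_i'(\xi_i)=q$, with $\xi_i(q)=0$ if $q\ge h_i'(0)$. This is the stationary utility that consumer $i$ demands at the discount factor $q$.

**Theorem 3.** *There is a smallest $q>0$ for which some division $c$ of $\omega$ satisfies*

$$u_i(c_i)\ge\xi_i(q)-h_i(\xi_i(q))\quad\text{for all }i. \tag{7}$$

*At this value $q^*$ the division is unique; call it $c^*$. Along every Pareto optimum that gives each consumer positive utility, $c_t\to c^*$ and $z_t\to\xi(q^*)$.*

*Proof.* See Appendix A.5.

The proof tracks the discount factor $Q_t$ at which $\xi(Q_t)$ and the actual utilities $z_t$ have the same value under the current Pareto weights. It shows that $Q_t$ rises monotonically to $q^*$. No substitutability among the goods is needed.

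## 6 Remarks

**Existing approaches.** Earlier stability results for these economies are of three kinds. One-dimensional arguments give global results for two consumers without capital (Lucas and Stokey, 1984; Benhabib, Majumdar and Nishimura, 1987). Linearization handles many consumers and production near the stationary point (Epstein, 1987b; Benhabib, Jafarey and Nishimura, 1988). The closest global results with many consumers are the continuous-time turnpike theorems of Epstein (1987a). They do not settle the discrete-time problem, where a path can overshoot, as it does in the example below.

General turnpike theory does not settle it either. Its theorems require discount factors near one (Scheinkman, 1976), and concavity alone allows essentially arbitrary dynamics (Boldrin and Montrucchio, 1986).

**Relationship with known constructions.** Measuring a stream by its constant equivalent follows Weitzman (1976). For one additive consumer with discount factor $\beta$, the restriction of $L$ to $\sigma=0$ is $(\beta f(k)-k)/(1-\beta)$. This is a multiple of the gain function of Kamihigashi and Roy (2007). Comparison with a repeated plan has produced Lyapunov functions elsewhere, for instance in the forestry model of Cominetti and Piazza (2009). The recursion for Pareto weights used in Theorem 3 is due to Lucas and Stokey.

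**On the role of Assumption 2.** Benhabib, Majumdar and Nishimura (1987) showed that paths oscillate when future utility is inferior. The following example confirms that the oscillation can be permanent under all the other hypotheses of Theorem 2, even with a concave aggregator.

Let $Z=[-0.1,0.1]$ and $\bar c=0.15$, and define

$$C(z,z')=0.06475+z-\tfrac14z'+\tfrac12z^2+\tfrac25zz'+\tfrac18(z')^2 .$$

On $Z^2$ this function is strictly convex, with $C_1\in[0.86,1.14]$ and $-C_2\in[0.185,0.315]$. Also $C(-0.1,-0.1)=0$ and $C(0.1,0.1)=\bar c$. Hence the equation $C(W(c,z'),z')=c$ defines a concave aggregator satisfying Assumption 1. Its stationary discount factor, $(0.25-0.65z)/(1+1.4z)$, is strictly decreasing, so marginal impatience is increasing. However, $M=-C_2$ decreases with consumption.

Take two such consumers in an exchange economy with endowment $0.13022$. Let their utilities alternate between $0.04$ and $-0.04$ in opposite phase. Their consumptions alternate between $0.11511$ and $0.01511$ and exhaust the endowment. Along either path,

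$$C_2(z_{t-1},z_t)+\tfrac14C_1(z_t,z_{t+1})=0 .$$

By convexity, any other stream $\tilde c$, with utilities $\tilde z$, satisfies

$$\sum_t4^{-t}(\tilde c_t-c_t)\ge C_1(z_0,z_1)(\tilde z_0-z_0).$$

A Pareto improvement would therefore cost more than the endowment at the prices $4^{-t}$. The two-cycle is Pareto optimal.

**Scope.** All our economies are deterministic, with utility bounded below. We do not treat economies that combine many consumption goods with capital or with non-separable aggregators.

## 7 Conclusion

The stationary point of the Lucas–Stokey model is globally stable for any number of consumers, with or without capital. The two classical hypotheses have separate roles. Normality makes the capitalization function monotone along efficient allocations, and increasing marginal impatience makes it concave, which singles out the limit. Whether a similar function exists under aggregate uncertainty remains open.

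## A Appendix: Proofs

### A.1 Appendix for Section 3

**Proof of Lemma 3.1.** We drop the index $i$. For $0<s<\bar c$, the implicit function theorem gives $\zeta'(s)=W_1/(1-W_2)$, evaluated at $(s,\zeta(s))$. Hence

$$G'(s)=\frac1{\rho(s)}=M(s,\zeta(s))\,\zeta'(s). \tag{8}$$

If $x'=x$, then $c=x$ and $g=0$. Otherwise $c$ and $x'$ lie strictly on opposite sides of $x$. For $s$ between $x$ and $x'$, the intermediate value theorem gives a unique $\gamma(s)$ between $x$ and $c$ with $w(\gamma(s),s)=x$. The function $\gamma$ is continuous and strictly decreasing, with $\gamma(x)=x$ and $\gamma(x')=c$.

For $s$ strictly between $x$ and $x'$, both $s$ and $\gamma(s)$ lie in $(0,\bar c)$. Differentiating $W(\gamma(s),\zeta(s))=\zeta(x)$ gives

$$\gamma'(s)=-M(\gamma(s),\zeta(s))\,\zeta'(s). \tag{9}$$

Adding (8) and (9),

$$(\gamma+G)'(s)=\zeta'(s)\big[M(s,\zeta(s))-M(\gamma(s),\zeta(s))\big].$$

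Now $s-\gamma(s)$ has the sign of $s-x$. By Assumption 2, the derivative is non-negative for $s>x$ and non-positive for $s<x$. Therefore $c+G(x')\ge x+G(x)$. The inequality is strict when $M$ is strictly increasing in $c$. ∎

For later use, note that if $0<x<\bar c$, then $\gamma$ is defined on a neighborhood of $x$, and (8)–(9) give $\gamma'(x)=-1/\rho(x)$.

**Proof of Lemma 3.2.** Suppose the inequality fails. Keep the original allocation before date $t$. At date $t$, choose $k'$ and $c'$, and give the unused output to consumer 1. Her consumption is then at most $f(k_t)<\bar c$. From date $t+1$, follow the feasible allocation with initial state $(k',x')$.

At date $t$ every utility is weakly higher than before, and consumer 1's is strictly higher. Since each $W_i$ is strictly increasing in future utility, the same holds at all earlier dates. Capital at dates up to $t$ is unchanged, so the participation constraints still hold. This contradicts efficiency. ∎

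### A.2 Appendix for Section 4

The following lemma shows that a limit point admits no sustainable direction in which $L$ increases, among those that keep zero consumptions at zero.

**Lemma A.1.** *Let $p=(k,x)$ be a limit point of an efficient allocation. Let $\hat p=(\hat k,\hat x)$ be such that the segment from $p$ to $\hat p$ lies in $S$, and $\hat x_i=0$ whenever $x_i=0$. Then $\nabla L(p)\cdot(\hat p-p)\le0$.*

*Proof.* Put $(k^\varepsilon,x^\varepsilon)=p+\varepsilon(\hat p-p)$. This point lies in $S$, so it is the initial state of a feasible allocation. For small $\varepsilon>0$, define $c_i^\varepsilon$ by $w_i(c_i^\varepsilon,x_i^\varepsilon)=x_i$. If $x_i=0$, then $c_i^\varepsilon=0$. Otherwise $0<x_i\le f(k)<\bar c$, and the observation after the proof of Lemma 3.1 applies. In both cases

$$c_i^\varepsilon=x_i-\varepsilon\,\frac{\hat x_i-x_i}{\rho_i(x_i)}+o(\varepsilon).$$

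Since $\sigma(p)=0$ and $\Psi(k,k^\varepsilon)=o(\varepsilon)$,

$$f(k)-\sum_ic_i^\varepsilon-|k^\varepsilon|-\Psi(k,k^\varepsilon)=\varepsilon\,\nabla L(p)\cdot(\hat p-p)+o(\varepsilon).$$

If the lemma fails, fix $\varepsilon$ so that this expression is positive. Raising each $c_i^\varepsilon$ slightly gives $c'$ with

$$w_i(c_i',x_i^\varepsilon)>x_i\ \text{ for all }i,\qquad \sum_ic_i'+|k^\varepsilon|+\Psi(k,k^\varepsilon)<f(k).$$

These strict inequalities persist when $(k,x)$ is replaced by a nearby state $(k_t,x_t)$. This contradicts Lemma 3.2. ∎

**Proof of Proposition 4.1.** For part 1, small transfers between $i$ and $j$ in either direction stay in $S$. Lemma A.1 gives $1/\rho_i(x_i)=1/\rho_j(x_j)$.

For part 2, write $R=\partial f/\partial k_l-1$ and $\rho=\rho_i(x_i)$, and suppose $R\ne\rho$. Choose $a$ strictly between them and let $\eta=\operatorname{sign}(R-\rho)$. Change $k_l$ by $\eta\varepsilon$ and $x_i$ by $\eta a\varepsilon$. Then $\sigma$ changes by $\eta(a-R)\varepsilon+o(\varepsilon)$, which is negative for small $\varepsilon>0$. A short segment in this direction therefore lies in $S$. The derivative of $L$ along it is $\eta(a-\rho)/\rho>0$, contradicting Lemma A.1. ∎

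**Proof of Proposition 4.2.** Let $L^*=\max_SL$. By Theorem 1, every efficient allocation satisfies

$$L_0\le L_t\le L_t+\sigma_t\le L^*\quad\text{for all }t. \tag{10}$$

The feasible allocations from a given $k_0$ form a compact set in the product topology. Hence each is weakly dominated by an efficient one, obtained by maximizing the sum of utilities over the allocations that weakly dominate it. If the constant allocation at a maximizer were inefficient, this would give an efficient allocation with $L_0>L^*$, contrary to (10).

Now let the maximizer $p$ be unique, and suppose stability fails for an open neighborhood $N$. Then there are efficient allocations whose initial states tend to $p$ and which visit states $p^\nu\notin N$. By (10), $L(p^\nu)\to L^*$ and $\sigma(p^\nu)\to0$. Any limit point of $(p^\nu)$ is then a maximizer in $S\setminus N$, a contradiction. ∎

**Proof of Proposition 4.3.** *Uniqueness.* The set $S_I$ is compact and convex, and each $G_i$ is strictly concave. Two maximizers thus share the same $x$, and hence the same $|k|$. This settles the case $m=1$.

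Let $m\ge2$. If $I\neq\emptyset$ and the two capital vectors differ, then $\sigma<0$ at their midpoint. Giving the slack to a member of $I$ raises $L$, which is impossible. If $I=\emptyset$ and $S_I$ is non-empty, then $(0,0)\in S_I$ by Assumption 3, and it is the only maximizer.

*Convergence.* Let $p=(k,x)\in\Omega$ and let $I=\{i:x_i>0\}$ be its support. If $p\ne p^I$, concavity gives

$$\nabla L(p)\cdot(p^I-p)\ge L(p^I)-L(p)>0,$$

contradicting Lemma A.1. So $\Omega$ is finite, and its points have distinct supports.

Let $p_t\in\Omega$ be a point nearest to $(k_t,x_t)$, so that $(k_t,x_t)-p_t\to0$. Suppose $p_t=(k,x)$ and $p_{t+1}=(k',x')$ for infinitely many $t$. From $x_{it}\ge w_i(0,x_{i,t+1})$ we get $x_i\ge w_i(0,x_i')$. Hence $x_i=0$ implies $x_i'=0$.

The support of $p_t$ is therefore eventually non-increasing, and so eventually constant. Thus $(k_t,x_t)$ converges to some $(k,x)=p^I$. Any limit point $c$ of $(c_t)$ satisfies $w_i(c_i,x_i)=x_i$, so $c_t\to x$. ∎

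### A.3 Appendix for the Proof of Theorem 2

By Proposition 4.3, $(k_t,x_t)$ and $(k_t,c_t)$ converge to $(k,x)=p^I$, where $I\subseteq A$ is the support of $x$. Also $\sum_ix_i=f(k)-k$. If $A=\emptyset$, part 1 is proved. Otherwise we show that (6) holds for the consumers in $A$, and that this identifies the limit.

**Step 1: the conditions are sufficient.** Suppose (6) holds for all $i\in A$. For any $(\hat k,\hat x)\in S_A$, concavity of $G_i$ and $f$ gives

$$\begin{aligned}L(\hat k,\hat x)-L(k,x)&\le\frac1r\sum_i(\hat x_i-x_i)-(\hat k-k)\\&\le\frac1r\Big[f(\hat k)-f(k)-(1+r)(\hat k-k)\Big]\le0 .\end{aligned}$$

Thus $(k,x)=p^A$.

**Step 2: a perturbation bound.** Define

$$B_i(s):=\prod_{\tau=0}^{s-1}W_{i,2}(c_{i\tau},z_{i,\tau+1}),\qquad \mu_i(t):=B_i(t)\,W_{i,1}(c_{it},z_{i,t+1}),$$

where the second expression requires $c_{it}>0$. Both are positive, and

$$\frac{B_i(s+1)}{B_i(s)}\to\frac1{1+\rho_i(x_i)} . \tag{11}$$

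Suppose $i$'s consumption is lowered by $a\varepsilon$ at a date $t$ with $c_{it}>0$ and raised by $b\varepsilon$ at any other date $s$. Her date-0 utility then changes by at least

$$\varepsilon\big[\kappa\,b\,B_i(s)-a\,\mu_i(t)\big]+o(\varepsilon). \tag{12}$$

To see this, replace $W_i(c_{is}+b\varepsilon,z)$ by its lower bound $W_i(c_{is},z)+\kappa b\varepsilon$. Then apply the chain rule to the finitely many affected steps of the recursion. The bound remains valid when $c_{is}=0$.

**Step 3: the case $I\ne\emptyset$.** By Proposition 4.1, $\rho_j(x_j)$ has a common value $r$ for $j\in I$. Fix one such $j$.

In the production case, $f(k)>k$ implies $k<\bar k$. If $k>0$, Proposition 4.1 gives $f'(k)=1+r$. If $k=0$, then $f'(0)\le1+r$. Otherwise, raising $k$ slightly and giving the extra net output to $j$ would increase $L$ on $S_I$.

It remains to show that $\rho_i(0)\ge r$ for $i\in A\setminus I$. Suppose not. By (11), $B_j(s)/B_i(s)\to0$. Choose $t$ with $c_{it}>0$. Let $i$ give $\varepsilon$ to $j$ at date $t$, and let $j$ give $b\varepsilon$ to $i$ at a late date $s$, where

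$$b=\frac{2\mu_i(t)}{\kappa B_i(s)} .$$

This is feasible for small $\varepsilon$, because $c_{js}\to x_j>0$. By (12), consumer $i$ gains at least $\varepsilon\mu_i(t)+o(\varepsilon)$. Consumer $j$ gains at least

$$\varepsilon\Big[\kappa B_j(t)-\frac{2\mu_i(t)}{\kappa}\,\frac{B_j(s)}{B_i(s)}\,W_{j,1}(c_{js},z_{j,s+1})\Big]+o(\varepsilon).$$

Since $x_j>0$, the factor $W_{j,1}(c_{js},z_{j,s+1})$ has a finite limit. The bracket is therefore positive for large $s$. Fixing such an $s$ and taking $\varepsilon$ small gives a Pareto improvement, a contradiction.

**Step 4: the case $I=\emptyset$.** Now $(k,x)=p^\emptyset=(0,0)$ and $f(0)=0$, so we are in the production case. Let $i\in A$ minimize $\rho_i(0)$ and put $r=\rho_i(0)$. We must show that $f'(0)\le1+r$.

Suppose instead that $1+r<R<f'(0)$ for some finite $R$. Choose $t$ with $c_{it}>0$. Lower $c_{it}$ by $\varepsilon$, invest the saving, and reinvest all the extra output until a date $s>t$. Capital stays in $K$, because it never exceeds the preceding period's output and $f\le\bar k$. For fixed $s$ and small $\varepsilon$, the extra output at date $s$ is at least $b_s\varepsilon$, where

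$$b_s:=\tfrac12\prod_{\tau=t+1}^{s}\min\{f'(k_\tau),R\}>0 .$$

Give $b_s\varepsilon$ to consumer $i$ and resume the original allocation.

As $k_\tau\to0$, the factors in this product eventually equal $R$. By (11), $b_sB_i(s)\to\infty$. For large $s$ and small $\varepsilon$, (12) shows that $i$ gains, while nobody else is affected. This contradiction completes the proof of part 1.

**Step 5: part 2.** Stability follows from Proposition 4.2. There is a Pareto optimum with $A=\{1,\dots,n\}$: start from $k_0=\bar k$, and take one that weakly dominates an equal division of $f(\bar k)>0$ at date 0. Steps 3 and 4 show that its limit $p^*$ satisfies (6). The calculation in Step 1 shows that no other point with $\sum_i x_i=f(k)-k$ does. ∎

### A.4 Appendix for Section 5.1

**Proof of Proposition 5.1.** The rates $\rho_i$ are distinct. By Proposition 4.1, at each $(k,x)\in\Omega$ there is thus a $j$ such that $x_i=d_i(k)$ for all $i\ne j$. Since $\sigma=0$, the pair $(k,j)$ determines $x$, and $\Lambda_j(k)=L_\infty:=\lim_t L_t$.

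By Theorem 1, the projection of $\Omega$ on the capital axis is an interval. It is covered by the $n$ closed sets $\{k:\Lambda_j(k)=L_\infty\}$, each of which has empty interior. The interval is therefore a point. So $\Omega$ is finite and connected, hence a singleton. Consumption converges as well, since $c_t-x_t\to0$.

Finally, suppose $\beta_if(k_0)>k_0$ for all $i$. Then (3) gives

$$L_0\ge\min_i\frac{f(k_0)-k_0}{\rho_i}-k_0=\min_i\frac{\beta_if(k_0)-k_0}{1-\beta_i}>0 .$$

At the limit, $\sum_ix_i/\rho_i\ge L_\infty\ge L_0>0$. ∎

### A.5 Appendix for Section 5.2

**Proof of Theorem 3.** Let $\mathcal U$ be the set of non-negative vectors that are weakly dominated by an attainable utility vector. It is compact and convex, because lifetime utilities are continuous and concave. Let $\Delta$ be the unit simplex. For $\theta\in\Delta$, put $V(\theta)=\max_{z\in\mathcal U}\theta\cdot z>0$.

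We will repeatedly use the following fact:

$$z\in\mathcal U,\quad\theta\cdot z=V(\theta),\quad\theta_j=0\quad\Longrightarrow\quad z_j=0 . \tag{13}$$

Indeed, if $z_j>0$, we could hand $j$'s stream to a consumer with positive weight and exceed $V(\theta)$.

**Step 1: weights.** Fix a Pareto optimum with $z_0\gg0$. One exists, since by compactness some Pareto optimum weakly dominates equal division. By convexity, $\theta_0\cdot z_0=V(\theta_0)$ for some $\theta_0\in\Delta$, and (13) gives $\theta_0\gg0$. Define

$$b_{it}=h_i'(z_{i,t+1}),\qquad\lambda_t=\sum_i\theta_{it}b_{it},\qquad\theta_{i,t+1}=\frac{\theta_{it}b_{it}}{\lambda_t}.$$

The numbers $b_{it}$ and $\lambda_t$ lie in a compact subinterval of $(0,1)$.

Suppose $\theta_t\cdot z_t=V(\theta_t)$. Since the continuation can be replaced by any feasible allocation, $z_{t+1}$ maximizes $\sum_i\theta_{it}h_i(z_i)$ on the convex set $\mathcal U$. The first-order condition is $\theta_{t+1}\cdot z_{t+1}=V(\theta_{t+1})$. By induction, this equality holds at every date.

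**Step 2: a monotone discount factor.** For $\theta\in\Delta$, the function $q\mapsto\theta\cdot\xi(q)$ is continuous, and strictly decreasing where positive. It tends to infinity as $q\to0$ and vanishes for $q\ge\beta$. Hence there is a unique $Q_t\in(0,\beta)$ with $\theta_t\cdot\xi(Q_t)=V(\theta_t)$.

Using $\theta_{t+1}\cdot\xi(Q_{t+1})=\theta_{t+1}\cdot z_{t+1}$, we obtain

$$\begin{aligned}\lambda_t\,\theta_{t+1}\cdot\big[\xi(Q_t)-\xi(Q_{t+1})\big]&=\sum_i\theta_{it}b_{it}\big[\xi_i(Q_t)-z_{i,t+1}\big]\\&=Q_t\big[V(\theta_t)-\theta_t\cdot z_{t+1}\big]+\sum_i\theta_{it}D_i(z_{i,t+1},Q_t),\end{aligned} \tag{14}$$

where $D_i(z,q):=(h_i'(z)-q)(\xi_i(q)-z)$.

The first term on the last line is non-negative, because $z_{t+1}\in\mathcal U$. Strict concavity of $h_i$ gives $D_i(z,q)\ge0$, with equality only if $z=\xi_i(q)$. So (14) implies $Q_{t+1}\ge Q_t$.

Let $Q=\lim_t Q_t>0$. The left side of (14) tends to zero, and therefore

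$$\theta_{it}\,D_i(z_{i,t+1},Q_t)\to0\quad\text{for every }i. \tag{15}$$

**Step 3: utilities converge.** Take any subsequence along which $(\theta_t,\theta_{t+1},\theta_{t+2})$ converges and $(z_{t+1},z_{t+2})\to(z,z')$. The three limiting weight vectors have a common support $J$, by the bounds on $b_{it}$ and $\lambda_t$. For $i\in J$, (15) gives $z_i=z_i'=\xi_i(Q)$. For $i\notin J$, (13) gives $z_i=z_i'=0$.

Thus $z_{t+1}-z_t\to0$, and $(z_t)$ has finitely many limit points. It therefore converges to some $z$ with $z_i\in\{0,\xi_i(Q)\}$ for each $i$.

**Step 4: the limit is $\xi(Q)$.** Every limit point $\theta$ of $(\theta_t)$ satisfies $\theta\cdot z=V(\theta)>0$. So $z_j>0$ for some $j$, and then $h_j'(z_j)=Q$. By (13), $\theta_{jt}$ is bounded away from zero.

Suppose $z_i=0<\xi_i(Q)$ for some $i$. Then $b_{it}/b_{jt}\to h_i'(0)/Q>1$. Since $\theta_{i0}>0$, it follows that $\theta_{it}/\theta_{jt}\to\infty$, which is impossible. Hence $z=\xi(Q)$.

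**Step 5: identification.** Fix a limit point $\theta$ of $(\theta_t)$. Every limit point of $(c_t)$ satisfies (7) with equality at $q=Q$.

Conversely, suppose a division satisfies (7) at some $q$. Repeating it forever yields utilities of at least $\xi(q)$, so $\xi(q)\in\mathcal U$. For $q<Q$ this cannot happen, since $\theta\cdot\xi(q)>\theta\cdot\xi(Q)=V(\theta)$. Therefore $Q$ is the smallest value at which (7) can be met, and $Q=q^*$.

Finally, suppose two different divisions satisfy (7) at $q^*$. By strict concavity, repeating their midpoint gives utilities $\tilde z\ge z$ with $\tilde z\neq z$. Then $\theta\cdot\tilde z=V(\theta)$, so $\tilde z_i=z_i$ whenever $\theta_i>0$. By (13), $\tilde z_i=0=z_i$ whenever $\theta_i=0$. This is a contradiction. So $c^*$ is unique, and $c_t\to c^*$. ∎
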